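\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\dn}{\partial_{\mathbf n}}
\numberwithin{equation}{section}

\title{Exponential convergence and non-convergence of nonlocal heat flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the long-time behavior of the $L^2$-preserving heat flow into a singular space that Caffarelli and Lin associated with an optimal partition problem. For a generic smooth domain in $\R^n$, $n\ge2$, any number of components, and almost every choice of their $L^2$ norms, every solution converges exponentially in $H^1_0$ to a stationary solution. No assumption is made on the singularities of the free interface. For two components, the norms can be prescribed. Genericity cannot be dropped: for every $n\geq4$ we construct a smooth domain and a solution whose $\omega$-limit set is a circle. In particular, the convergence theorem stated by Snelson for all smooth domains is false.
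\end{abstract}
\maketitle

\section{Introduction}

The flow studied here comes from the following problem.
\begin{enumerate}
\item[\textbf{(P)}] \emph{Given a smooth bounded domain $\Omega\subset\R^n$ and numbers $c_1,\dots,c_m>0$, find disjoint open sets $\Omega_1,\dots,\Omega_m\subset\Omega$ that minimize the weighted sum $\sum_j c_j^2\lambda_1(\Omega_j)$ of first Dirichlet eigenvalues.}
\end{enumerate}
We assume $n,m\ge2$ and call the $c_j$ the \emph{masses}. Let $\Sigma\subset\R^m$ be the union of the nonnegative coordinate half-axes. As in Caffarelli-Lin \cite{CL07}, problem (P) can be rewritten as
\begin{equation}\tag{\textbf{P*}}
\min\Big\{E(u)=\frac12\int_\Omega|\nabla u|^2\,dx\ \Big|\ u\in H^1_0(\Omega,\Sigma),\ \int_\Omega u_j^2\,dx=c_j^2\Big\}.
\end{equation}

In \cite{CL09}, a gradient flow for (P*) was obtained as the limit of a singularly perturbed system. The limit is a \emph{suitable weak solution}: a $\Sigma$-valued $H^1_{\rm loc}$ map with zero boundary values and initial value $g\in H^1_0\cap L^\infty$, such that
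\begin{equation}\label{eq:flow}
\begin{cases}
\partial_tu_j-\Delta u_j=\lambda_j(t)u_j-\nu_j,\qquad u_j\nu_j=0,\\
\int_\Omega u_j^2\,dx=c_j^2,\qquad \lambda_j(t)=c_j^{-2}\int_\Omega|\nabla u_j|^2\,dx,\\
\int_0^T\!\int_\Omega|\partial_tu|^2\,dx\,dt+2E(u(T))\le 2E(g).
\end{cases}
\end{equation}
Here the $\nu_j\ge0$ are Radon measures supported in $\{u_j=0\}$. These conditions alone do not say how the interface moves, since they even allow a frozen partition. The motion is governed by the reflection law
\begin{equation}\label{eq:refl}
\nu_j\le\sum_{i\ne j}\nu_i,\qquad j=1,\dots,m.
\end{equation}
By a \emph{solution} we always mean a suitable weak solution that satisfies \eqref{eq:refl}.

For the singular limits of \cite{CL09}, this law is contained in the regularity theory of Snelson \cite[Theorems 2.1, 3.2 and the proof of Theorem 3.3]{Sn}. According to that theory, the singular set is too small to carry any of the $\nu_j$, and at other interface points two components meet and their difference solves a scalar equation. For autonomous reaction terms the law is due to Dancer-Wang-Zhang \cite{DWZ1}. Our proofs start from \eqref{eq:flow}--\eqref{eq:refl} and use none of these results.

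The main long-time result of \cite{Sn}, Theorem 4.1, states that for $c_j=1$ every suitable weak solution in every smooth domain has a limit in $H^1_0$ as $t\to\infty$. It gives no rate. Its proof takes each $\lambda_j(t)$ to be nonincreasing, although the energy controls only their sum, and it omits a boundary term in an integration by parts.

We have two aims. The first is to prove convergence \emph{at an exponential rate}, for all initial data, in a generic domain. This holds for all $n$ and $m$ and almost all masses. For prescribed masses, such as $c_j=1$, it holds for all solutions if $m=2$. If $m\ge3$, it holds for those solutions having a limit point in which at least $m-1$ components reach $\partial\Omega$. The second aim is to show that a restriction on the domain is necessary. For $n\ge4$, $m=2$ and $c_1=c_2=1$, we construct a smooth domain and a solution that does not converge. Thus \cite[Theorem 4.1]{Sn} fails even under \eqref{eq:refl}. We do not know whether such examples exist for $n=2,3$, or whether the condition on the limit point can be removed when $m\geq 3$ and the masses are prescribed.

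The closest convergence theorem is that of Dancer-Wang-Zhang \cite{DWZ2} for strongly competing Lotka-Volterra systems, where nondegeneracy of the stationary solutions is a hypothesis. Here nondegeneracy is proved, by a transversality argument in the tradition of Uhlenbeck \cite{U} and Henry \cite{He}. The difficulty is that $H^1_0(\Omega,\Sigma)$ is not a manifold. Moreover, in higher dimensions the singular part of the interface is well understood only near triple junctions \cite{OV2}. We therefore linearize without parametrizing the interface. The resulting operator is a version of the partition Laplacian, see \cite{BCCKM}. The passage from a gradient inequality to convergence is that of {\L}ojasiewicz and Simon \cite{Si}.

Nonconvergent solutions of $u_t=\Delta u+f(x,u)$ were found by Pol\'a\v cik-Rybakowski \cite{PR} and Pol\'a\v cik-Simondon \cite{PS}. They chose $f$ so as to embed a spiralling planar gradient flow, like the one in \cite{PM}. We use such a spiral too, but our equation is fixed, and the spiral has to be encoded in the shape of $\Omega$.

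In Sect.~\ref{sec:stat} we study stationary solutions and their linearization. Sect.~\ref{sec:time} treats the long-time behavior, with the generic result in Theorem~\ref{thm:generic}. The counterexample, Theorem~\ref{thm:counter}, occupies Sect.~\ref{sec:counter}, which can be read independently.

\section{Stationary solutions and free interfaces}\label{sec:stat}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product, and we extend functions by zero outside $\Omega$. For $y\in\R^m$ put $\hat y_j=y_j-\sum_{i\ne j}y_i$, and let $\lambda\circ y$ be the entrywise product. The distance in $\Sigma$ is $d(y,y')=\sum_j|y_j-y_j'|$.

Let $u\in H^1_0(\Omega,\Sigma)$ and $f\in L^2(\Omega,\R^m)$. We write $u\in\cS(f)$ if, for each $j$, $f_j=0$ a.e.\ on $\{u_j=0\}$ and
\begin{equation}\label{eq:S}
-\Delta u_j\le f_j,\qquad -\Delta\hat u_j\ge\hat f_j\qquad\text{in }\Omega.
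\end{equation}
A solution of the flow satisfies $u(t)\in\cS(\lambda(t)\circ u-\partial_tu)$ for a.e.\ $t$. We call $u$ \emph{stationary} if no component vanishes identically and $u\in\cS(\lambda\circ u)$ for some $\lambda\in\R^m$.

The first lemma expresses the convexity of $E$; compare Wang-Zhang \cite{WZ}.

\begin{lemma}\label{lem:convex}
If $u\in\cS(f)$, then $\|\nabla u_j\|^2=\langle f_j,u_j\rangle$, and for $v\in H^1_0(\Omega,\Sigma)$,
\begin{equation}\label{eq:convex}
E(v)-E(u)\ge\tfrac12\|\nabla d(u,v)\|^2+\sum_j\langle f_j,\hat v_j-\hat u_j\rangle.
\end{equation}
If $f=\lambda\circ u+r$ and $\|u_j\|=\|v_j\|$ for all $j$, then the last sum is at most $C|\lambda|\|u-v\|^2+C\|r\|\|u-v\|$ in absolute value.
\end{lemma}
\begin{proof}
Testing both inequalities in \eqref{eq:S} with $u_j$ gives the first claim. Hence $2E(u)=\sum_j\langle f_j,\hat u_j\rangle$. Distinguishing whether or not $u$ and $v$ lie on the same half-axis, we find
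\[|\nabla d(u,v)|^2=|\nabla u|^2+|\nabla v|^2-2\sum_j\nabla\hat u_j\cdot\nabla v_j\quad\text{a.e.}\]
By \eqref{eq:S}, $\sum_j\langle\nabla\hat u_j,\nabla v_j\rangle\ge\sum_j\langle\hat f_j,v_j\rangle=\sum_j\langle f_j,\hat v_j\rangle$, and \eqref{eq:convex} follows. If the masses agree, then
\[\langle u_j,\hat u_j-\hat v_j\rangle=\tfrac12\|u_j-v_j\|^2+\sum_{i\ne j}\langle u_j,v_i\rangle.\]
Since $0\le u_jv_i\le|u-v|^2$ for $i\ne j$, this gives the last claim.
\end{proof}

The lemma yields a compactness property. Suppose $u^k\in\cS(\lambda^k\circ u^k+r^k)$, with $\lambda^k$ and $\|u^k\|$ bounded and $\|r^k\|\to0$. Then a subsequence converges strongly in $H^1$ to some $u\in\cS(\lambda\circ u)$. Indeed, \eqref{eq:S} passes to weak limits, and the energies converge by the first claim. The same is true on smoothly converging domains.

From now on in this section $u$ is stationary. Put $\Omega_j=\{u_j>0\}$, $V=\sum_j\lambda_j1_{\Omega_j}$, and
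\[H(x,r)=r^{1-n}\int_{\partial B_r(x)}|u|^2,\qquad N(x,r)=\frac{r^{2-n}}{H(x,r)}\int_{B_r(x)}\big(|\nabla u|^2-V|u|^2\big).\]
We use the following interior results, which hold for nonzero solutions of \eqref{eq:S} with $f=\lambda\circ u$ in any connected open set. See \cite{CTV} for Lipschitz continuity, \cite{ST} for the value $3/2$, and \cite[Theorem 1.1 and Sects.~2--6, 8.2]{TT} for the rest.
\begin{enumerate}
\item[(F1)] The map $u$ is locally Lipschitz, and $\{u=0\}$ has dimension at most $n-1$.
\item[(F2)] For $x$ in a compact set $K$ and small $r$, $H$ is doubling, and $\tilde N=e^{Cr}(N+1)$ satisfies
\[\partial_r\tilde N(x,r)\ge\frac{2}{r^nH(x,r)}\int_{\partial B_r(x)}|(z-x)\cdot\nabla u-N(x,r)u|^2\,d\sigma(z).\]
The constant $C$ and the range of $r$ depend only on $n$, $K$ and a bound for $\lambda$. (The right side is the Cauchy-Schwarz defect in the proof of \cite[Theorem 2.2]{TT}.)
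\item[(F3)] If $u(x)=0$, the maps $u(x+r\,\cdot)/H(x,r)^{1/2}$ subconverge in $H^1_{\rm loc}$ as $r\to0$. Each limit is nonzero and homogeneous of degree $N(x,0+)$, and its components are harmonic where positive.
\item[(F4)] The singular set $S=\{N(x,0+)>1\}$ equals $\{N(x,0+)\ge3/2\}$. It is relatively closed, has dimension at most $n-2$, and is discrete if $n=2$. The rest of $\{u=0\}$ is a $C^1$ hypersurface, on which $|\nabla u|$ has nonzero one-sided limits.
\end{enumerate}

The dimension bound alone is not enough for us. For minimizers, the next lemma follows from Alper's theorem \cite{Al}. We give a short proof for all stationary solutions, following the strategy of Naber-Valtorta \cite{NV} with the shortcut of \cite{DF}.

\begin{lemma}\label{lem:cap}
The set $S$ has zero $H^1$-capacity.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. It suffices to show that $S$ is $\sigma$-finite for $\mathcal H^{n-2}$. A Borel set that is not $\sigma$-finite contains a closed, purely unrectifiable subset of finite positive measure \cite[Theorem 1.1]{DF}. So we need only show that every compact $F\subset S$ of finite measure is rectifiable. After a countable decomposition of $F$ up to a null set, we may assume that $\mu=\mathcal H^{n-2}|_F$ satisfies $\mu(B_r)\le Cr^{n-2}$. By the theorem of Azzam-Tolsa \cite{AT}, $F$ is rectifiable if for $\mu$-a.e.\ $x$
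\begin{equation}\label{eq:beta}
\int_0^{r_0}\inf_P\ r^{-n}\int_{B_r(x)}\operatorname{dist}(y,P)^2\,d\mu(y)\,\frac{dr}r<\infty,
\end{equation}
where $P$ ranges over affine $(n-2)$-planes.

Let $W(y,r)=\tilde N(y,8r)-\tilde N(y,r)+r$, so that $\int_0^{r_0}W(y,r)\,dr/r\le C$. For $x\in F$, put $U=u(x+r\,\cdot)/H(x,r)^{1/2}$ and define
\[T:\R^n\times\R\to L^2(B_4\setminus B_2,\R^m),\qquad T(a,b)=a\cdot\nabla U+bU.\]
Let $y\in F\cap B_r(x)$. For $r\le\rho\le8r$ we have $H(y,\rho)\le CH(x,r)$ and $|N(y,\rho)-N(y,r)|\le CW(y,r)$. Integrating (F2) at $y$ over these radii gives
\begin{equation}\label{eq:T}
\Big\|T\Big(\frac{y-x}r,N(y,r)\Big)-z\cdot\nabla U\Big\|^2\le CW(y,r).
\end{equation}

For fixed $x$, the three largest singular values of $T$ stay away from zero as $r\to0$. Otherwise some blow-up $U$ satisfies $a\cdot\nabla U+bU=0$ for an $(n-1)$-dimensional space of pairs $(a,b)$. The two terms have different homogeneities, so $b=0$ and $U$ depends on one variable. Its degree is then $1$, contrary to $x\in S$.

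By \eqref{eq:T}, the points $((y-x)/r,N(y,r))$ thus lie within $C_xW(y,r)^{1/2}$ of an affine subspace of codimension three. Projecting to $\R^n$, we obtain an $(n-2)$-plane $P$ with $\operatorname{dist}(y,P)^2\le C_xr^2W(y,r)$. Now \eqref{eq:beta} follows from
\[\int\!\!\int_0^{r_0}r^{2-n}\int_{B_r(x)}W(y,r)\,d\mu(y)\frac{dr}r\,d\mu(x)\le C\int\!\!\int_0^{r_0}W(y,r)\frac{dr}r\,d\mu(y)<\infty.\qedhere\]
\end{proof}

A ball $B$ centered on $\partial\Omega$ is a \emph{patch} for $u_j$ if $u_j>0$ in $\Omega\cap2B$. We say that $u_j$ \emph{reaches the boundary} if it has a patch. In a patch, $u_j$ is smooth up to $\partial\Omega$, and $\dn u_j\ne0$ by Hopf's lemma. For minimizers, much more than the next lemma is known \cite{OV1}.

\begin{lemma}\label{lem:patch}
Some component of $u$ reaches the boundary. Moreover, let $u^k$ be stationary on domains $\Omega^k\to\Omega$, with $(u^k,\lambda^k)\to(u,\lambda)$ in $L^2\times\R^m$. If $B$ is a patch for $u_j$, then $u_j^k>0$ in $\Omega^k\cap\frac32B$ for large $k$, and $u^k_j\to u_j$ smoothly up to the boundary in $B$.
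\end{lemma}
\begin{proof}
Let $\varrho=\operatorname{dist}(\cdot,\partial\Omega)$. The $u_i$ are subsolutions, so $u_i\le C\varrho$. Suppose $u=o(\varrho)$ uniformly near $\partial\Omega$. Cutting off test functions at distance $\delta$ from $\partial\Omega$ then costs $o(\delta)\delta^{-2}\delta=o(1)$. Hence \eqref{eq:S} holds in all of $\R^n$, contrary to (F1). So there is $x_0\in\partial\Omega$ at which one of the numbers $a_i=\limsup_{x\to x_0}u_i/\varrho$, say $a_j$, is positive.

Take $x_0=0$, with inner normal $e_n$. Let $P_i$ solve $-\Delta P_i=\lambda_iu_i$ in $\Omega\cap B_r$ with the boundary values of $u_i$. By \eqref{eq:S}, $u_i\le P_i$ and $\hat u_j\ge\hat P_j$. By Caccioppoli's inequality, $u(r\,\cdot)/r$ is bounded in $H^1(B_2)$. Along a sequence $r\to0$, its traces on $\partial B_1$ therefore converge in $L^2$ to a $\Sigma$-valued map $U$ with $U_i\le a_ix_n^+$. Boundary estimates and the Poisson formula in the half-ball give
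\[a_i\le\lim\partial_nP_i(0)=\int_{\partial B_1}U_ix_n^+\Big/\int_{\partial B_1}(x_n^+)^2\le a_i.\]
Thus $U_i=a_ix_n^+$, and so $a_i=0$ for $i\ne j$. Consequently $\partial_n\hat P_j(0)>0$ for some $r$, and $u_j\ge\hat P_j>0$ in $\Omega$ near $0$.

For the second claim, form the functions $\hat P_j^k\le\hat u_j^k$ in $\Omega^k\cap2B$. They converge to $u_j$ in $C^1$ up to the boundary in $\frac32B$, so they are positive there for large $k$. Schauder estimates give the smooth convergence.
\end{proof}

We now define the linearized operator. Near a point of $\Omega\setminus S$, at most two components $u_i,u_j$ are nonzero. There $w=\hat u_i=-\hat u_j$ solves $-\Delta w=Vw$, and $\nabla w\ne0$ on $\{w=0\}$. Every ball $B\subset\Omega\setminus S$, being simply connected, therefore carries a function $s$ with values $\pm1$ such that $s|u|\in C^1(B)$. It is unique a.e.\ up to a global sign.

Let $\cX$ be the set of $\psi\in L^2(\Omega)$ such that $|\psi|\in H^1_0(\Omega)$ and $s\psi\in H^1(B)$ for every such ball. Elements with compact support in $\Omega\setminus S$ are dense for the $H^1$ norm: first truncate $\psi$, then cut it off near $\partial\Omega$, and then near $S$ by Lemma~\ref{lem:cap}. So $\cX$ is the completion of those elements, and is a Hilbert space. It embeds compactly in $L^2$, by Rellich's theorem applied to $|\psi|$ and to the functions $s\psi$. Define $L:\cX\to\cX^*$ by
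\[\langle L\psi,\chi\rangle=\int_\Omega\big(\nabla(s\psi)\cdot\nabla(s\chi)-V\psi\chi\big)\,dx.\]
This operator is symmetric and Fredholm of index zero. By density, $L\psi=h\in L^2$ holds exactly when $(-\Delta-V)(s\psi)=sh$ in every ball in $\Omega\setminus S$. In particular $L|u|=0$.

A \emph{Jacobi field} is a pair $(\chi,\beta)\in\cX\times\R^m$ such that
\[L\chi=\beta\cdot u,\qquad\langle\chi,u_j\rangle=0\quad(j=1,\dots,m).\]
Jacobi fields form a finite-dimensional space. We call $u$ \emph{nondegenerate} if this space is trivial.

\begin{lemma}\label{lem:lin}
Let $u^k\in\cS(\lambda^k\circ u^k+r^k)$ and $\delta_k\to0+$. Assume that $\|u^k-u\|+|\lambda^k-\lambda|\le C\delta_k$ and $r^k/\delta_k\to\rho$ in $L^2$. Then there are $\psi\in\cX$ and $\alpha\in\R^m$ such that, along a subsequence,
\[\frac{\lambda^k-\lambda}{\delta_k}\to\alpha,\qquad\frac{u_j^k-u_j}{\delta_k}\to\psi1_{\Omega_j}\ \text{ in }L^2,\qquad L\psi=\alpha\cdot u+\sum_j\rho_j.\]
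\end{lemma}
\begin{proof}
Write $f=\lambda\circ u$, $f^k=\lambda^k\circ u^k+r^k$ and $D_k=d(u^k,u)/\delta_k$. Adding \eqref{eq:convex} for the pairs $(u,u^k)$ and $(u^k,u)$ gives
\[\delta_k^2\|\nabla D_k\|^2\le\sum_j\langle f_j^k-f_j,\hat u_j^k-\hat u_j\rangle\le C\delta_k^2.\]
So $D_k$ subconverges in $L^2$ to an element of $H^1_0$. Define $\psi_k=(\hat u_j^k-u_j)/\delta_k$ on $\Omega_j$. Then $|\psi_k|=D_k$, so $\psi_k$ is bounded in each $H^1(\Omega_j)$. A subsequence converges a.e., hence in $L^2$, to some $\psi$ with $|\psi|\in H^1_0$.

Outside the set $\bigcup_i(\Omega_i\cap\{u_i^k=0\})$ we have $(u_j^k-u_j)/\delta_k=\psi_k1_{\Omega_j}$ and $r_j^k=r_j^k1_{\Omega_j}$. The measure of this set tends to zero, and the $D_k^2$ are uniformly integrable. This proves the stated convergence, and shows that $\rho_j$ vanishes off $\Omega_j$.

Finally, take a ball in $\Omega\setminus S$ that meets at most two of the sets, $\Omega_i$ and $\Omega_j$, with $s=1$ on $\Omega_i$ and $s=-1$ on $\Omega_j$. There $-\Delta\hat u_i=\hat f_i$, so $-\Delta(\hat u_i^k-\hat u_i)\ge\hat f_i^k-\hat f_i$. In the limit,
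\[-\Delta(s\psi)\ge s\Big(V\psi+\alpha\cdot u+\sum_l\rho_l\Big).\]
The index $j$ gives the opposite inequality. Hence $\psi\in\cX$ and the equation holds.
\end{proof}

\section{Long-time behavior of $u(x,t)$}\label{sec:time}

We begin with what is true in every domain. By a \emph{limit point} of a solution we mean an $L^2$ limit of $u(t_k)$ with $t_k\to\infty$.

\begin{theorem}\label{thm:rate}
Let $u$ be a solution. Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k)$ converges in $H^1_0$ to a stationary solution. If one limit point $u^\infty$ is nondegenerate, then there are $C,\gamma>0$ such that
\begin{equation}\label{eq:exp}
\|u(t)-u^\infty\|_{H^1_0}+|\lambda(t)-\lambda^\infty|\le Ce^{-\gamma t}\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}
\begin{proof}
Apply \eqref{eq:convex} to $u(t)$ and $v=u(t-h)$, divide by $h$, and let $h\to0+$. We have $\partial_t\hat u_j=\partial_tu_j$ a.e.\ on $\{u_j>0\}$, and $\langle u_j,\partial_tu_j\rangle=0$. Therefore
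\begin{equation}\label{eq:diss}
\frac d{dt}E(u(t))\le-\|\partial_tu\|^2\quad\text{in distributions.}
\end{equation}
By lower semicontinuity, $E(u(t))\le E(u(t'))$ for every $t$ and a.e.\ $t'<t$. Given $t_k$, choose such times $t_k'\in(t_k-1,t_k)$ at which \eqref{eq:S} holds and $\|\partial_tu(t_k')\|\to0$. By compactness, $u(t_k')$ subconverges in $H^1_0$ to a stationary solution. So does $u(t_k)$, because $\|u(t_k)-u(t_k')\|\to0$ and its energy is no larger.

Now let $u^\infty$ be nondegenerate, and fix a bound $K$ for $|\lambda(t)|$. We claim that there are $\eps,C>0$ with the following property. If $v\in\cS(\lambda\circ v+r)$ has masses $c$, $|\lambda|\le K$ and $\|v-u^\infty\|\le\eps$, then
\begin{equation}\label{eq:subreg}
\|v-u^\infty\|+|\lambda-\lambda^\infty|\le C\|r\|.
\end{equation}
If not, there are $v^k\to u^\infty$ for which the left side $\delta_k$ exceeds $k\|r^k\|$. Then $r^k\to0$. Since $u^\infty$ determines its multipliers, compactness gives $\delta_k\to0$. Lemma~\ref{lem:lin} produces $(\psi,\alpha)\ne0$ with $L\psi=\alpha\cdot u^\infty$. The mass constraints give $\langle\psi,u_j^\infty\rangle=0$, a contradiction.

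Let $F(t)=\int_t^\infty\|\partial_tu\|^2$. By \eqref{eq:diss}, Lemma~\ref{lem:convex} and \eqref{eq:subreg},
\[F(t)\le E(u(t))-E(u^\infty)\le C\|\partial_tu(t)\|^2\]
for a.e.\ $t$ with $\|u(t)-u^\infty\|\le\eps$. At such times $F'\le-F/C$ and $\|\partial_tu\|\le-C(\sqrt F)'$. Start at a time at which $\|u(t)-u^\infty\|+C\sqrt{F(t)}<\eps$. Then $u$ never leaves the $\eps$-ball. Thus $F(t)$ decays exponentially, and so do
\[\|u(t)-u^\infty\|\le C\sqrt{F(t)}\qquad\text{and}\qquad(E(u(t))-E(u^\infty))^+\le CF(t-1).\]

Lemma~\ref{lem:convex}, applied at $u^\infty$, now shows that $D=d(u(t),u^\infty)$ decays exponentially in $H^1_0$. The distribution $\Delta u_j^\infty+\lambda_j^\infty u_j^\infty\in H^{-1}$ is nonnegative, and $|u_j-u_j^\infty|\le D$. Hence $|\langle\nabla u_j^\infty,\nabla(u_j-u_j^\infty)\rangle|\le C\|\nabla D\|$, and
\[\tfrac12\|\nabla(u-u^\infty)\|^2\le E(u)-E(u^\infty)+C\|\nabla D\|.\]
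Together with the formula for $\lambda_j(t)$, this proves \eqref{eq:exp}.
\end{proof}

To show that nondegeneracy is generic we need two more lemmas. The first replaces the Sard-Smale theorem.

\begin{lemma}\label{lem:sard}
Let $Z$ be a subset of a separable Hilbert space, and let $\pi$ be a bounded linear map of that space into $\R^p$. Suppose each $z\in Z$ has a $p$-dimensional subspace $T_z$ such that $\pi(T_z)\ne\R^p$ and $\operatorname{dist}(z'-z,T_z)=o(|z'-z|)$ as $z'\to z$ in $Z$. Then $\pi(Z)$ has measure zero.
\end{lemma}
\begin{proof}
Let $P_i$ be the orthogonal projections onto a countable dense family of $p$-dimensional subspaces. For each $z$ there are $i,k$ such that $|z'-z|\le2|P_i(z'-z)|$ for all $z'\in Z\cap B_{1/k}(z)$. So $Z$ is a countable union of bi-Lipschitz images $\Gamma(A)$ of sets $A\subset\R^p$. Extend $\pi\circ\Gamma$ to a Lipschitz map $F$ on $\R^p$. Almost every $a\in A$ is both a point of differentiability of $F$ and a point of outer density one of $A$. At such a point, the range of $DF(a)$ lies in $\pi(T_{\Gamma(a)})$. The area formula shows that $F(A)$ is null.
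\end{proof}

\begin{lemma}\label{lem:ucp}
Let $(\chi,\beta)$ be a Jacobi field of a stationary $u$. Suppose $\dn\chi=0$ on $\partial\Omega\cap B$, where $B$ is a patch for $u_j$. If $\beta=0$, then $\chi=0$. If $\partial\Omega$ is nowhere analytic, then $\beta_j=0$.
\end{lemma}
\begin{proof}
The first claim is unique continuation for $\Delta+V$ in the connected set $\Omega\setminus S$.

For the second we use the hodograph method of \cite{KNS}. Suppose $\beta_j\ne0$. After a rigid motion, and after multiplying $u$ and $\chi$ by a constant, we may assume that $0\in\partial\Omega\cap B$ and $\nabla u_j(0)=e_n$. The equation for $\chi$ gives $D^2\chi=0$ on $\partial\Omega\cap B$. So $q=\partial_n\chi$ has zero Cauchy data and solves $\Delta q+\lambda_jq+\beta_j\partial_nu_j=0$.

Use the coordinates $y=(x',u_j(x))$, with inverse $x_n=X(y)$. Then $\Delta_x=a^{il}(\nabla X)\partial_{il}-\lambda_jy_n\partial_n$, with rational coefficients and $a^{nn}=(1+|\nabla'X|^2)/X_n^2$. We obtain the analytic system
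\[\Delta_xX=0,\quad\Delta_xq+\lambda_jq+\beta_j/X_n=0\quad(y_n>0),\qquad q=q_n=0\quad(y_n=0).\]
Give $X,q$ the weights $2,3$, and the equations the weights $0,-1$. At the origin $\nabla X=e_n$ and $D^2q=-\beta_je_n\otimes e_n$. The principal part of the linearization there is
\[\Delta\dot X=0,\qquad\Delta\dot q+\beta_j\dot X_n=0.\]
Its decaying solutions with tangential frequency $\xi\ne0$ have profiles $\dot X=ae^{-|\xi|y_n}$ and $\dot q=(b-\frac12\beta_jay_n)e^{-|\xi|y_n}$. The boundary conditions force $a=b=0$. So the system is elliptic and satisfies the complementing condition. Smooth solutions of such analytic systems are analytic up to the boundary \cite[Chapter 6]{Mo}. Thus $\partial\Omega=\{x_n=X(x',0)\}$ is analytic near $0$, a contradiction.
\end{proof}

Let $\mathcal D$ be the space of bounded connected $C^\infty$ domains in $\R^n$. Neighborhoods of $\Omega$ are given by $C^\infty$-small normal graphs over $\partial\Omega$. This is a metrizable Baire space, in which domains with nowhere analytic boundary are dense.

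\begin{theorem}\label{thm:generic}
Let $n,m\ge2$.
\begin{enumerate}
\item[(a)] For each $\Omega$ in a residual subset of $\mathcal D$, and for almost every $c\in(0,\infty)^m$, all stationary solutions with masses $c$ are nondegenerate. Only finitely many of them lie below any energy level, and every solution with masses $c$ converges to one of them at the exponential rate \eqref{eq:exp}.
\item[(b)] Fix $c$, for instance $c=(1,\dots,1)$. For each $\Omega$ in a residual subset of $\mathcal D$, \eqref{eq:exp} holds for every solution with masses $c$ having a limit point in which at least $m-1$ components reach the boundary. If $m=2$, it holds for every solution with masses $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:rate}, it is enough to prove nondegeneracy of the stationary solutions in question. Finiteness then follows from compactness and \eqref{eq:subreg}, and the statement for $m=2$ follows from Lemma~\ref{lem:patch}.

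Consider stationary triples $z=(\Omega,u,\lambda)$, with the topology of $\mathcal D\times L^2\times\R^m$. In case (b) we keep only those with masses $c$ in which at least $m-1$ components reach the boundary. The latter condition is open by Lemma~\ref{lem:patch}. In either case, the triples considered form a countable union of closed sets $\mathcal K$ on which $|\lambda|$, $\|u_j\|$ and $\|u_j\|^{-1}$ are bounded. Fix one such $\mathcal K$. Its projection to $\mathcal D$ is proper, by compactness.

\emph{Step 1: limits of Jacobi fields.} Let $z^k\to z$, and let $(\chi_k,\beta^k)$ be Jacobi fields of $z^k$ with $\|\chi_k\|+|\beta^k|=1$. We claim that they subconverge to a nonzero Jacobi field of $z$, smoothly in patches.

Testing the equation with $\chi_k$ bounds $|\chi_k|$ in $H^1_0(\Omega^k)$. Let $B\Subset\Omega\setminus S$ be a ball. Since $u^k\to u$ in $H^1$, the frequencies at a fixed radius converge. By (F2) and (F4), $B$ contains no singular point of $u^k$ for large $k$. Let $s_k$ be the sign of $u^k$ on $B$. By elliptic estimates, $s_k|u^k|$ subconverges in $C^1_{\rm loc}(B)$. We may thus assume that $s_k\to s$ and $V_k\to V$ a.e. The functions $s_k\chi_k$ are bounded in $H^1(B)$. Hence $\chi_k$ subconverges a.e.\ and in $L^2$ to some $\chi\in\cX$, and the equations pass to the limit. Lemma~\ref{lem:patch} and Schauder estimates give the convergence in patches.

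In particular, the degenerate triples form a closed set.

\emph{Step 2: transversality.} Fix $\Omega^*\in\mathcal D$, with nowhere analytic boundary in case (b). Let $z\in\mathcal K$ lie over $\Omega^*$. There are finitely many smooth vector fields $\xi_i$, compactly supported in patches of $z$, with the following property:
\begin{enumerate}
\item[(T)] If $(\chi,\beta)$ is a Jacobi field, with $\beta=0$ in case (a), and $\int_{\partial\Omega}(\xi_i\cdot\nabla|u|)\,\dn\chi=0$ for all $i$, then $(\chi,\beta)=0$.
\end{enumerate}
Indeed, the Jacobi fields form a finite-dimensional space and $\dn|u|\ne0$ in patches. So we need only show that such a field vanishes if $\dn\chi=0$ in every patch. In case (a) this follows from Lemmas~\ref{lem:patch} and \ref{lem:ucp}. In case (b), Lemma~\ref{lem:ucp} shows that $m-1$ of the $\beta_j$ vanish. Since $\sum_j\beta_jc_j^2=\langle L\chi,|u|\rangle=0$, we get $\beta=0$, and then $\chi=0$.

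By Step 1, (T) persists under small changes of $z$ and of the fields. Cover the compact fiber of $\mathcal K$ over $\Omega^*$ by finitely many neighborhoods $\mathcal N$ in which (T) and the patches persist. Using the fields of all these neighborhoods, put $\Phi_\tau=\mathrm{id}+\sum_i\tau_i\xi_i$. For small $\tau$, every triple of $\mathcal K$ over $\Phi_\tau(\Omega^*)$ lies in one of the $\mathcal N$. It satisfies (T) for the fields $\xi_i\circ\Phi_\tau^{-1}$ that belong to $\mathcal N$.

\emph{Step 3: degenerate parameters are negligible.} Fix $\mathcal N$. Write $\tau=(\tau',\tau'')$, where $\tau'\in\R^l$ multiplies the fields of $\mathcal N$, and freeze $\tau''$. Let $Z$ be the set of degenerate triples in $\mathcal N\cap\mathcal K$ over the domains $\Phi_\tau(\Omega^*)$. Embed $Z$ in a Hilbert space by
\[z\mapsto(u\circ\Phi_\tau,\lambda,\tau',M),\qquad M_j=\|u_j\|^2.\]
Let $\pi(z)=(\tau',M)$ in case (a), and $\pi(z)=\tau'$ in case (b).

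Suppose $z^k\to z$ in $Z$. Let $\delta_k$ be their distance, and let $(\dot\tau,\dot M)$ be a subsequential limit of the difference quotients of $(\tau',M)$. Put
\[\xi=\sum_i\dot\tau_i\,\xi_i\circ\Phi_\tau^{-1},\qquad\zeta=\xi\cdot\nabla|u|.\]
The maps $\Psi_k=\Phi_{\tau^k}\circ\Phi_\tau^{-1}=\mathrm{id}+\delta_k\xi+o(\delta_k)$ equal the identity outside the patches. Hence $v^k=u^k\circ\Psi_k$ belongs to $\cS(\lambda^k\circ v^k+r^k)$, where $r^k=(\Delta u^k)\circ\Psi_k-\Delta v^k$ in the patches and $r^k=0$ elsewhere. By smooth convergence, $\sum_jr_j^k/\delta_k\to(-\Delta-V)\zeta$. Lemma~\ref{lem:lin} and a change of variables in $M_j$ show that the difference quotients subconverge strongly. Their limit is determined linearly by a solution $(\psi,\alpha,\dot\tau,\dot M)$ of
\begin{equation}\label{eq:tangent}
L\psi-\alpha\cdot u-(-\Delta-V)\zeta=0,\qquad\tfrac12\dot M_j-\langle u_j,\psi-\zeta\rangle=0.
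\end{equation}
In case (b) we have $\dot M=0$, and we omit this variable.

The left sides of \eqref{eq:tangent} define a Fredholm operator into $\cX^*\times\R^m$. Its index is $p=l+m$ in case (a), and $p=l$ in case (b). Suppose $(\chi,\beta)$ annihilates its range. Varying $\psi$ and $\alpha$ shows that $(\chi,\beta)$ is a Jacobi field. In case (a), varying $\dot M$ gives $\beta=0$. Varying $\dot\tau$ and using Green's formula gives $\int_{\partial\Omega}\zeta\,\dn\chi=0$. By (T), the operator is onto.

Its kernel therefore defines a $p$-dimensional space $T_z$ that contains all limits of secants. Since $z$ is degenerate, $T_z$ contains a nonzero vector with $\dot\tau=0$ and $\dot M=0$. So $\pi(T_z)\ne\R^p$, and $\pi(Z)$ is null by Lemma~\ref{lem:sard}.

\emph{Step 4: conclusion.} The parameters of degenerate triples in $\mathcal N\cap\mathcal K$ form a $\sigma$-compact set. We may thus apply Fubini's theorem in $\tau''$, and then take the union over the finitely many $\mathcal N$.

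In case (b), for a.e.\ small $\tau$ no degenerate triple of $\mathcal K$ lies over $\Phi_\tau(\Omega^*)$. Domains with this property are therefore dense, and they form an open set by Step 1.

In case (a), let $b(\Omega)$ be the Lebesgue measure of the set of masses of degenerate triples of $\mathcal K$ over $\Omega$. Then $b(\Phi_\tau(\Omega^*))=0$ for a.e.\ small $\tau$. By Step 1 and properness, $b$ is upper semicontinuous. So $\{b=0\}$ is a dense $G_\delta$.

In both cases, we finish by intersecting over the countably many $\mathcal K$.
\end{proof}

\section{A solution with no limit}\label{sec:counter}

Let $m=2$ and $c_1=c_2=1$. Then \eqref{eq:refl} says $\nu_1=\nu_2$, and $v=u_1-u_2$ solves
\begin{equation}\label{eq:scalar}
v_t-\Delta v=\lambda_1(t)v^+-\lambda_2(t)v^-,\qquad\|v\|^2=2,\qquad\Phi(v):=\int_\Omega v|v|\,dx=0.
\end{equation}
Normalized eigenfunctions on which $\Phi$ vanishes are stationary. We will construct a domain with a three-dimensional eigenspace $\cV$ on whose unit sphere $\Phi$ is prescribed. Near $\cV$, the flow will follow the gradient lines of $\Phi$.

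Let $n\ge4$, and let $D\Subset(0,\infty)\times\R^{n-3}$ be a smooth domain with points $y=(r,y')$. We start from
\[\Omega_0=\{(r\omega,y'):\ \omega\in\mathbb S^2,\ (r,y')\in D\}.\]
On spherical harmonics of degree $\ell$, the Dirichlet operator $-\Delta$ acts as
\[A_\ell=-r^{-2}\operatorname{div}_y(r^2\nabla_y)+\ell(\ell+1)r^{-2}\quad\text{on }L^2(D,r^2dy).\]
Let $\Lambda_0$ and $f>0$ be the first eigenvalue and normalized eigenfunction of $A_1$.

\begin{lemma}\label{lem:base}
The domain $D$ can be chosen so that $A_0-\Lambda_0$ is invertible and $\langle(A_0-\Lambda_0)^{-1}f,f\rangle>0$.
\end{lemma}
\begin{proof}
Multiplication by $r$ turns $A_0$ and $A_1$ into $-\Delta_y$ and $-\Delta_y+2r^{-2}$ on $L^2(D,dy)$. Consider first $-\partial_x^2+W$ on $(0,1)$, where $W=2(a+x/10)^{-2}$. Let $(\mu_a,\phi)$ be its first Dirichlet eigenpair. The eigenvalue $\mu_a$ decreases strictly from a value above $4\pi^2$ at $a=1/10$ to $\pi^2$ as $a\to\infty$. So $\mu_{a_*}=4\pi^2$ for some $a_*$.

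Let $g_k=\sin k\pi x$. The Wronskian $\phi'g_1-\phi g_1'$ vanishes at both ends, and its derivative is $(W-\mu_a+\pi^2)\phi g_1$. Since $W$ decreases strictly, the Wronskian is positive, and $\phi/g_1$ increases strictly. The function $g_1g_2$ has mean zero and changes sign once, so $\langle\phi,g_2\rangle\ne0$. Hence $\langle(-\partial_x^2-\mu_a)^{-1}\phi,\phi\rangle\to+\infty$ as $a\downarrow a_*$. Fix $a>a_*$ for which this quantity is positive.

Now take a box congruent to $(0,1)\times(0,\delta)^{n-3}$, tilted so that $r=a+x/10+O(\delta)$, where $x$ is the long coordinate. This is possible because $n\ge4$. With $W$ in place of $2r^{-2}$, the variables separate and the conclusion holds, with spectral gaps that are uniform for small $\delta$. Since $2r^{-2}-W=O(\delta)$, it also holds for the true potential if $\delta$ is small. Finally, exhaust the box by smooth convex domains. The resolvents converge in norm, so one of these domains will do.
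\end{proof}

Fix this $D$. For $\ell\ge2$ the operator $A_\ell-\Lambda_0$ is positive. Thus $\Lambda_0$ is a triple eigenvalue of $\Omega_0$, with eigenfunctions $f\,p\cdot\omega$, $p\in\R^3$.

In any domain, given an eigenvalue $\Lambda$ with eigenspace $\cV$, write $A=-\Delta-\Lambda$. Let $\Pi^\perp$ be the projection onto $\cV^\perp$, where $A$ is invertible. For $p\in\cV\setminus\{0\}$ set
\[\sigma(p)=\langle A^{-1}\Pi^\perp|p|,|p|\rangle.\]
The function $|p\cdot\omega|$ contains only even harmonics. So Lemma~\ref{lem:base} gives $\sigma>0$ in $\Omega_0$.

Let $\mathcal T\subset SO(3)$ be the rotation group of the tetrahedron. It fixes no nonzero vector, and only scalar matrices commute with it.

\begin{lemma}\label{lem:realize}
Let $G\in C^\infty(\mathbb S^2)$ be odd and $\mathcal T$-invariant. There is a smooth bounded domain $\Omega\subset\R^n$ with a three-dimensional Dirichlet eigenspace $\cV$ such that $\sigma>0$ and, in a suitable orthonormal basis, $\Phi$ is a positive multiple of $G$ on the unit sphere of $\cV$.
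\end{lemma}
\begin{proof}
We look for a diffeomorphism $X:\Omega_0\to\Omega$ that pulls the vector of eigenfunctions back to $R\omega$, for some function $R>0$.

\emph{Step 1: function spaces.} The function $f$ is a smooth defining function of $\partial\Omega_0$. For $j\le J$, let $W^j_J$ be the Hilbert space on $\Omega_0$ with squared norm
\[\sum_{|\gamma|\le J}\|f^{(|\gamma|-j)^+}\partial^\gamma w\|^2.\]
Equivalently, $w\in W^j_J$ if $f^iw\in H^{j+i}$ for $0\le i\le J-j$. Fix $k=n+10$ and $K=k+3$. We need four properties.
\begin{enumerate}
\item[(W1)] For $j\ge k-2$, $W^j_{j+3}$ is an algebra on which smooth functions act smoothly.
\item[(W2)] For $j<J$, multiplication by $f$ is an isomorphism $W^j_J\to W^{j+1}_J\cap H^1_0$.
\item[(W3)] For $j\ge2$, the Dirichlet problem for $\Delta$ gives an isomorphism $W^j_J\to W^{j-2}_{J-2}\times H^{j-1/2}(\partial\Omega_0)$.
\item[(W4)] The map $w\mapsto\int_Df^2w\,dy$ is bounded from $W^{k-1}_{K-1}$ to $H^{k+3/2}(\mathbb S^2)$.
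\end{enumerate}
For (W1), note that in each term of the Leibniz or chain rule, all factors but one have order at most $(j+3)/2<j-n/2$ and so are bounded. Property (W2) follows from Hardy's inequality and the Leibniz rule. Property (W3) follows by induction on $i$ from the usual estimates applied to $f^iw$. For (W4), let $w_\ell(y)$ be the component of $w$ of degree $\ell$. Then
\[\sum_\ell(1+\ell)^{2k-2}\int_D(1+\ell f)^6\|w_\ell(y)\|^2_{L^2(\mathbb S^2)}\,dy\le C\|w\|^2_{W^{k-1}_{K-1}},\]
while $\int_Df^4(1+\ell f)^{-6}dy\le C(1+\ell)^{-5}$. Now apply the Cauchy-Schwarz inequality.

\emph{Step 2: the equations.} Let $\Pi$ be the projection onto harmonics of degree at least $3$. The unknowns are a function $R\in W^k_K\cap H^1_0$, an $\R^3$-valued field $\tau\in W^k_K$ with $\tau\cdot\omega=0$, a function $h\in\Pi H^{k-1/2}(\mathbb S^2)$, and a $3\times3$ matrix $B$. They are taken near $(f,0,0,0)$.

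Let $\bar h$ be the harmonic function in $\Omega_0$ with boundary values $h(\omega)$. Fix a smooth vector field $Y$ on $\bar D$ with $Y\cdot\nabla f=-1$ on $\partial D$. In the coordinates $(\omega,y)$, put
\[X=\Big(\frac{\omega+\tau}{|\omega+\tau|},\ y+\bar hY\Big),\qquad e'=(R-f)\omega-f\tau-\bar h\,(Y\cdot\nabla f)\,\omega.\]
Let $\mathbf g$ be the pullback of the Euclidean metric by $X$, with volume element $J\,d\omega\,dy$. Set $\mu(\omega)=\int_DR^2J\,dy$. Given a small $\gamma\in\Pi H^{k+3/2}(\mathbb S^2)$, we solve
\begin{equation}\label{eq:system}
Z:=(\Delta_{\mathbf g}+\Lambda_0+B)(R\omega)=0,\qquad\Pi\mu=\gamma,\qquad\int_{\Omega_0}e'\otimes f\omega\,dx=0.
\end{equation}

A superscript $T$ denotes the part orthogonal to $\omega$. We have
\[Z^T=2\,\mathbf g(\nabla R,\nabla\omega)+R(\Delta_{\mathbf g}\omega+B\omega)^T,\]
where $\mathbf g$ and $R/f$ lie in $W^{k-1}_{K-1}$. By (W1), (W2) and (W4), the left sides of \eqref{eq:system} define a smooth map into
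\[\{Z\in W^{k-2}_{K-2}:\ Z^T\in W^{k-1}_{K-2}\}\times\Pi H^{k+3/2}(\mathbb S^2)\times\R^9.\]
It vanishes at $(f,0,0,0)$ and is $SO(3)$-equivariant.

\emph{Step 3: the linearization.} By (W2), we may replace the unknowns $(R-f,\tau,h)$ by $e'$. It ranges over the fields in $W^k_K$ that have $e'^T\in W^{k+1}_K$ and boundary values of the form $h(\omega)\omega$, with $h=\Pi h$. Since $e'$ is the first variation of $(R\omega)\circ X^{-1}$,
\[\dot Z=(\Delta+\Lambda_0)e'+fB\omega.\]
Using $\dot J=r^2\operatorname{div}_{\mathbb S^2}\tau+\operatorname{div}_y(r^2\bar hY)$ and integrating by parts in $y$, we also find
\[\dot\mu=\int_Df\,\big(2e'\cdot\omega-\operatorname{div}_{\mathbb S^2}e'^T\big)\,r^2dy.\]
Given $h$, $\dot Z$ and the nine moments, (W3) and the Fredholm alternative determine $e'\in W^k_K$ and $B$ uniquely. The field $e'^T$ vanishes on the boundary, and $\Delta e'^T-\dot Z^T$ involves at most one derivative of $e'$. So (W3) gives $e'^T\in W^{k+1}_K$. It remains to invert the bounded map $h\mapsto\Pi\dot\mu$ obtained when the other data vanish.

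Let $h$ be a spherical harmonic of degree $\ell\ge3$. The components of $\ell h\omega+\nabla h$ have degree $\ell-1$, and those of $(\ell+1)h\omega-\nabla h$ have degree $\ell+1$. For $j\ge2$, let $(A_j-\Lambda_0)P_j=0$ in $D$, with $P_j=1$ on $\partial D$. Then $B=0$ and
\[(2\ell+1)e'=P_{\ell-1}(\ell h\omega+\nabla h)+P_{\ell+1}((\ell+1)h\omega-\nabla h).\]
Thus $\dot\mu=m_\ell h$, where
\[m_\ell=\frac1{2\ell+1}\int_Df\big[2\ell P_{\ell-1}+2(\ell+1)P_{\ell+1}+\ell(\ell+1)(P_{\ell-1}-P_{\ell+1})\big]r^2dy.\]
The maximum principle gives $P_{\ell-1}\ge P_{\ell+1}>0$. Green's formula gives
\[(j(j+1)-2)\int_DfP_j\,dy=\int_{\partial D}|\nabla f|\,r^2.\]
Hence $m_\ell\ge2\int_DfP_{\ell+1}r^2dy\ge c\ell^{-2}$, and the linearization is an isomorphism. By the implicit function theorem, \eqref{eq:system} has a locally unique solution, which depends smoothly and equivariantly on $\gamma$. For small $\gamma$, the map $X$ is an embedding and $R/f>0$. Put $\Omega=X(\Omega_0)$.

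\emph{Step 4: smoothness of $\partial\Omega$.} Suppose $\gamma$ is smooth. We use Angenent's parameter trick \cite{An}. Let $\Psi_a$ be a smooth finite-dimensional family of diffeomorphisms of $\bar D$, with $\Psi_0=\mathrm{id}$, whose generators span every tangent space of $\partial D$.

The quadruple $(R\circ\Psi_a,\tau\circ\Psi_a,h,B)$ solves \eqref{eq:system} with two changes. The expression $y+\bar hY$ becomes $\Psi_a(y)+(\bar hY)\circ\Psi_a$, and the moments are rewritten by a change of variables. This system depends smoothly on $a$. Indeed, $\bar h\circ\Psi_a$ solves a Dirichlet problem with the same boundary values, whose coefficients are smooth in $a$. By local uniqueness, the quadruple is a smooth function of $(a,\gamma)$ for $a$ near $0$.

The map $O\mapsto\gamma\circ O$ is smooth from $SO(3)$ to $H^{k+3/2}$. By equivariance, $(O,a)\mapsto X(O\omega,\Psi_a(y))$ is therefore smooth near $(I,0)$, for each $(\omega,y)$. Hence $X|_{\partial\Omega_0}$ is $C^\infty$.

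\emph{Step 5: choice of $\gamma$.} By the Funk-Hecke formula, the operator
\[Q\mu(p)=\int_{\mathbb S^2}(p\cdot\omega)|p\cdot\omega|\,\mu(\omega)\,d\omega\]
annihilates even harmonics. It multiplies those of odd degree $\ell$ by
\[\frac{\pi^{3/2}}{\Gamma(2-\ell/2)\,\Gamma((\ell+5)/2)}.\]
These numbers are nonzero and of size $\ell^{-7/2}$. Our $G$ contains only odd degrees $\ell\ge3$. So there is a smooth, $\mathcal T$-invariant $\gamma=\Pi\gamma$ with $Q\gamma=\eps G$, and it is small if $\eps>0$ is small.

The corresponding solution of \eqref{eq:system} is $\mathcal T$-invariant. Hence $B$ is scalar, $\mu$ has no component of degree one, and the components of $e=(R\omega)\circ X^{-1}$ are orthogonal eigenfunctions of equal norm. Moreover $\Phi(p\cdot e)=Q\mu(p)=\eps G(p)$. As $\eps\to0$ the pulled-back resolvents converge in norm. So for small $\eps$ the eigenspace has dimension exactly three, and $\sigma>0$.
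\end{proof}

We next choose $G$. The following is a version of the spiral in \cite{PM} that tolerates errors.

\begin{lemma}\label{lem:spiral}
There are a smooth, odd, $\mathcal T$-invariant function $G$ on $\mathbb S^2$ and circles $C_i$ shrinking to a point $p_0$, with $G=0$ and $\nabla G=0$ on each $C_i$, such that the following holds. Given $i$ and $M>1$, every neighborhood of $C_i$ contains a set $U\subset\{G>0\}$ and a point $\theta_0\in U$ such that any $C^1$ curve $\theta:[0,\infty)\to\mathbb S^2$ with
\[\theta(0)=\theta_0,\quad\theta'=-\gamma G(\theta)\big(\nabla G(\theta)+\xi\big),\quad M^{-1}\le\gamma(t)\le M,\quad|\xi(t)|\le M|G(\theta)|\]
stays in $U$ and has limit set $C_i$. The same is true for positive multiples of $G$.
\end{lemma}
\begin{proof}
Take geodesic polar coordinates $(\rho,\vartheta)$ in a small disc, and a circle $\rho=\rho_0$ inside it. Put $s=1/(\rho-\rho_0)$ and $\kappa=s-\vartheta$, with $\vartheta\in\R$. For large $\vartheta$, the set $|\kappa|<3/2$ is an embedded strip that spirals onto the circle. On it consider
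\[e^\psi,\qquad\psi=-\vartheta^2(1-\kappa^2/4).\]
Multiply $e^\psi$ by a cutoff in $\kappa$ that equals $1$ near $[-1,1]$, and by a cutoff in $\vartheta$ that equals $1$ for large $\vartheta$. Each derivative is bounded by a power of $\vartheta$ times $e^{-7\vartheta^2/16}$. So the extension by zero is smooth.

Place such functions in disjoint discs tending to $p_0$. Take all these discs inside one disc whose images under $\mathcal T\times\{\pm I\}$ are disjoint. Add the functions with rapidly decreasing positive coefficients, and extend by symmetry. This defines $G$.

In the $i$-th disc, let $U=\{|\kappa|\le1,\ \vartheta\ge\vartheta_0-1\}$ with $\vartheta_0$ large. Let $\theta_0$ be the point with $\kappa=0$ and $\vartheta=\vartheta_0$. In $U$ the equation reads $\theta'=-\gamma G^2(\nabla\psi+O(M))$, and
\[\nabla\psi=\psi_\kappa\nabla s+(\psi_\vartheta-\psi_\kappa)\nabla\vartheta.\]
Here $\nabla s\perp\nabla\vartheta$, $|\nabla s|=s^2$ and $1\le|\nabla\vartheta|\le C$. Hence $|\nabla\psi|^2\ge\psi_\vartheta^2/2\ge\vartheta^2$, and $\frac d{dt}\psi(\theta)\le-G(\theta)^2$ if $\vartheta_0$ is large. In particular $-\vartheta^2\le\psi\le-\vartheta_0^2$ along the curve, so $\vartheta\ge\vartheta_0$.

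On $\kappa=\pm1$ we have $\pm\nabla\psi\cdot\nabla\kappa=\frac12\vartheta^2s^4+O(\vartheta^2)$, whereas $|\nabla\kappa|=O(s^2)$. So the curve cannot cross these sides. It does not reach the circle in finite time, because $\frac d{dt}\log G(\theta)$ is bounded. Finally, $\frac d{dt}\psi\le-G^2$ forces $\psi\to-\infty$. Hence $\vartheta\to\infty$, and the limit set is the whole circle.
\end{proof}

\begin{theorem}\label{thm:counter}
For every $n\ge4$ there are a bounded connected $C^\infty$ domain $\Omega\subset\R^n$ and a solution of \eqref{eq:flow}--\eqref{eq:refl}, with $m=2$ and $c_1=c_2=1$, whose set of limit points is a circle of stationary solutions. In particular, $u(t)$ has no limit in $L^2(\Omega)$ as $t\to\infty$.
\end{theorem}
\begin{proof}
Take $G$ from Lemma~\ref{lem:spiral} and $\Omega$ from Lemma~\ref{lem:realize}. Identify $\mathbb S^2$ with the unit sphere of $\cV$, and rescale $G$ so that $\Phi=G$ there. Let $\Pi_\theta$ be the projection onto $\cV\cap\theta^\perp$. The $L^2$ gradient of $\Phi$ at $w$ is $2|w|$, so
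\[\langle\theta,|\theta|\rangle=G(\theta),\qquad\Pi_\theta|\theta|=\tfrac12\nabla G(\theta).\]
In particular $\eta=|p_0|$ is a unit vector in $\cV^\perp$. Put
\[\sigma=\langle A^{-1}\eta,\eta\rangle>0,\qquad\beta_*=-\frac1{2\sigma},\qquad q_*=\beta_*A^{-1}\eta.\]

\emph{Step 1: reformulation.} For $G(\theta)>0$ and $q\in H^1_0\cap\cV^\perp$, set $w=\theta+G(\theta)q$ and
\[b(\theta,q)=\frac1{\|w\|^2}\Big(\langle Aq,|w|\rangle+\frac{\Phi(w)}{2G(\theta)}\Big),\qquad b_0(q)=\langle Aq+q,\eta\rangle+\frac12.\]
We have $\Phi(w)=G+2G\langle|\theta|,q\rangle+O(G^2\|q\|^2)$, and $w\mapsto|w|$ is continuous in $H^1_0$. Hence $b(\theta,q)\to b_0(q)$ as $\theta\to p_0$, uniformly for $q$ in bounded sets. Also $b_0(q_*)=\beta_*$.

We will solve, for $t\ge0$,
\begin{equation}\label{eq:reduced}
\theta'=\beta G(\theta)\Pi_\theta|w|,\qquad q'+Aq=\beta\Pi^\perp|w|+(a-\beta\nabla G\cdot\Pi_\theta|w|)\,q,
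\end{equation}
with $\beta=b(\theta,q)$ and $a=-\beta G\langle\theta,|w|\rangle$. These equations imply
\begin{equation}\label{eq:w}
w'+Aw=aw+\beta G|w|,\qquad\frac d{dt}\Phi(w)=(1+2a)\Phi(w).
\end{equation}

\emph{Step 2: the linear problem.} Let $F:[0,\infty)\to\cV^\perp$ be bounded and continuous in $L^2$. Consider
\begin{equation}\label{eq:linear}
q'+Aq-b_0(q)\eta=F.
\end{equation}
On $(\cV\oplus\R\eta)^\perp$, the operator $A'\zeta=A\zeta-\langle A\zeta,\eta\rangle\eta$ is self-adjoint, is bounded below, and has compact resolvent. It is invertible because $\sigma\ne0$. Write $q=q_*+s\sigma^{-1}A^{-1}\eta+\zeta$ with $\zeta\perp\eta$. Then \eqref{eq:linear} becomes
\[s'-s=\langle F,\eta\rangle,\qquad\zeta'+A'\zeta=F+s\eta-s'\sigma^{-1}A^{-1}\eta.\]
Solve for $s$, and for the finitely many negative modes of $A'$, by integrating from $t=\infty$. Solve for the positive modes by integrating from $t=0$ with zero data.

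By the spectral theorem, the resulting solution $q[F]$ satisfies $\|q[F]-q_*\|_{H^{3/2}}\le C\sup\|F\|$, and it is uniformly H\"older continuous in time with values in $H^1_0$. Both $q'$ and $Aq$ lie in $L^2_{\rm loc}(L^2)$. On bounded sets of $F$, the map $F\mapsto q[F]$ is continuous for locally uniform convergence.

\emph{Step 3: a fixed point.} Let $\mathcal C$ be the convex set of continuous curves $(\beta,q)$ in $\R\times(H^1_0\cap\cV^\perp)$ with $|\beta-\beta_*|\le|\beta_*|/2$ and $\|q-q_*\|_{H^1_0}\le1$. Give it the topology of locally uniform convergence.

For $(\beta,q)\in\mathcal C$, the first equation in \eqref{eq:reduced} is a Lipschitz ODE for $\theta$. We have $\Pi_\theta|w|=\frac12\nabla G+O(G)$ and $\beta<0$. So Lemma~\ref{lem:spiral} applies, with $M$ independent of $i$ and of $(\beta,q)$. Let $\theta$ be the solution that starts at $\theta_0$. Define
\[F=b(\theta,q)\Pi^\perp|w|-b_0(q)\eta+(a-\beta\nabla G\cdot\Pi_\theta|w|)\,q,\]
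and then set $\tilde q=q[F]$ and $\tilde\beta=b(\theta,\tilde q)$.

If $i$ is large and $U$ is close to $C_i$, then $\sup\|F\|$ is as small as we please, uniformly on $\mathcal C$. Thus $(\beta,q)\mapsto(\tilde\beta,\tilde q)$ maps $\mathcal C$ continuously into itself. On bounded time intervals the curves $\theta$ are equi-Lipschitz and $G(\theta)$ is bounded below. By Step 2 and the Arzel\`a-Ascoli theorem, the image is precompact. The Schauder-Tychonoff theorem gives a fixed point, and this solves \eqref{eq:reduced}.

\emph{Step 4: conclusion.} We may assume $|a|\le1/4$. Since $\Phi(w)$ is bounded, \eqref{eq:w} forces $\Phi(w)\equiv0$. Hence $v=\sqrt2\,w/\|w\|$ solves \eqref{eq:scalar}, with bounded $\lambda_1,\lambda_2$. It is bounded and continuous for $t\ge1$, and we take $t=1$ as the initial time.

By Kato's inequality, $u=(v^+,v^-)$ satisfies the first line of \eqref{eq:flow} with $\nu_1=\nu_2\ge0$. Testing \eqref{eq:scalar} with $v^\pm$ and with $v_t$ gives the other two lines. Finally $G(\theta(t))\to0$, so the limit set of $v$ is $\sqrt2\,C_i$.
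\end{proof}

\begin{remark}
The example does not rely on nonuniqueness. Let $\bar v$ be another solution of \eqref{eq:scalar} with the same initial value, and put $z=\bar v-v$. Then
\[\bar\lambda_1-\lambda_1=\langle\nabla\bar v^+,\nabla z\rangle-\langle\bar v^+-v^+,\Delta v\rangle,\]
and similarly for $\lambda_2$. The energy estimate gives $\frac d{dt}\|z\|^2\le C(1+\|\Delta v\|)\|z\|^2$. Since $\Delta v\in L^2_{\rm loc}(L^2)$, it follows that $z=0$.
\end{remark}

\end{document}
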